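\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Exceptional poles of the Green function]{The dimension of the set of exceptional poles of the Green function for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giunti and Otto proved that the Green function of a symmetric, bounded, $\lambda$-coercive system in $\R^d$ exists for all poles outside a set of zero $p$-capacity, for some $p=p(d,\lambda)>2$. We show that the best value of $p-2$ is $\sqrt\lambda/(1-\lambda)$ up to a factor $4$, uniformly in the dimension, and that $\lambda=(1-2/d)^2$ is the exact threshold for existence at every pole. For strongly elliptic systems the best exponent is $(\frac{1+\lambda}{1-\lambda})^2$ up to an additive error of at most $6$, and it is $2+2\sqrt\lambda+O(\lambda)$ as $\lambda\downarrow0$. For $\lambda$ close to $1$, it is of the order of the square of the optimal Meyers exponent.
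\end{abstract}

\maketitle

We ask how many poles can fail to carry a Green function for the operator $-\nabla\cdot a\nabla$ in $\R^d$, $d>2$. The operator acts on $\R^m$-valued maps, and $a$ is a measurable field of symmetric endomorphisms of $\R^{m\times d}$. For some $\lambda\in(0,1)$ we assume
\begin{equation}\label{coercive}
\int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\quad\text{for all }\zeta\in C_0^\infty(\R^d;\R^m),\qquad |a(x)\xi|\le|\xi|\quad\text{for all }x,\xi.
\end{equation}
We call $a$ \emph{strongly elliptic} if, moreover, $\xi\cdot a(x)\xi\ge\lambda|\xi|^2$ for all $x,\xi$. Throughout,
\[
K:=\frac{1-\lambda}{1+\lambda}.
\]

\medskip

Conlon, Giunti and Otto \cite{CGO} constructed $G(\cdot,y)$ for almost every pole $y$. Giunti and Otto \cite{GO} reduced the exceptional set to one of zero $p$-capacity, for $p$ below the exponent of higher integrability of gradients of $a$-harmonic maps. Its Hausdorff dimension is thus less than $d-2$, while the example they discuss, based on De Giorgi's \cite{DG}, has a singular set of dimension $d-3$. We give explicit upper bounds for this dimension, and examples which match them in the sense described in the abstract.

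\medskip

Higher integrability cannot give the right answer. Explicit exponents for strongly elliptic equations and systems are found in \cite{IS,BE}, but by Meyers' example \cite{Me} none can exceed $2/(1-\sqrt\lambda)$, which is about $2/K$ for $\lambda$ close to $1$. This value is reached through the higher-dimensional form of Iwaniec's conjecture, announced in \cite{A+} together with a proof of the planar case. On the other hand, Koshelev \cite{Ko} (see also \cite{BE}) proved that solutions of strongly elliptic systems are H\"older continuous under the sharp condition $K^{-2}>d-2+\frac1{d-1}$. We show that the quantity $K^{-2}$ continues to govern the problem in all higher dimensions, as the codimension of the exceptional set. For traces of solutions on smooth manifolds, dimension bounds depending on the ellipticity were studied in \cite{Ka}.

\medskip

The main idea is to give up part of a derivative in exchange for much more integrability. For strongly elliptic systems we control half a derivative in $L^q$ with $q\approx2K^{-2}$. To this end we split a solution into a smooth and a rough part by means of a weighted version of Peetre's interpolation functional. The weight is a power of a solution of the heat equation, a device familiar from heat-flow proofs of integral inequalities \cite{BCCT}. The functional then satisfies a differential inequality whose leading coefficient does not depend on $d$. Our examples are Cantor sets of nested inclusions, in the spirit of Astala's planar construction \cite{As}, and each inclusion is a truncated singularity of De Giorgi's type.

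\bigskip

{\bf Notation and previous results.} We write $B_r(y)$ for open balls, $B_r=B_r(0)$, and
\[
\osc(u;y,r):=\Bigl(\fint_{B_r(y)}\Bigl|u-\fint_{B_r(y)}u\Bigr|^2\Bigr)^{1/2}.
\]
Matrices carry the Euclidean norm. The constants $C$, and those implicit in $\lesssim$, depend only on $d,m,\lambda$ and the exponents involved, unless stated otherwise. The space $Y^{1,2}(D)$ consists of the maps $u\in L^{2d/(d-2)}(D)$ with $\nabla u\in L^2(D)$. On the exterior of a ball its norm is equivalent to $\|\nabla u\|_{L^2}$.

We use the following properties of the Green function $G$ of \cite[Theorem 1 and Section 2]{CGO}; see also \cite[Section 2]{GO}. For almost every $y$, the field $G(\cdot,y)$ lies in $Y^{1,2}(\{|x-y|>R\})$ for all $R>0$ and solves
\begin{equation}\label{green}
-\nabla_x\cdot a\nabla_xG(\cdot,y)=\delta(\cdot-y)
\end{equation}
in the sense of distributions. For all $z\in\R^d$, $R>0$ and $1\le q<\frac d{d-1}$,
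\begin{align}
\int_{B_R(z)}\int_{|x-z|>2R}\bigl(R^{-2}|\nabla_xG|^2+|\nabla_y\nabla_xG|^2\bigr)\,dx\,dy&\lesssim1,\label{far}\\
\fint_{B_R(z)}\int_{B_R(z)}|\nabla_xG|^q\,dx\,dy&\lesssim R^{d-q(d-1)}.\label{near}
\end{align}
For almost every $x$ with $|x-z|>2R$, the rows of $\partial_{x_i}G(x,\cdot)$ are $a$-harmonic in $B_R(z)$. Finally, if $u\in Y^{1,2}(\R^d)$ solves $-\nabla\cdot a\nabla u=\nabla\cdot g+f$ with compactly supported $f,g\in L^2$, then for almost every $y$, in scalar notation,
\begin{equation}\label{repr}
u(y)=\int\bigl(f(x)G(x,y)-g(x)\cdot\nabla_xG(x,y)\bigr)\,dx.
\end{equation}

Set $G_r(\cdot,y):=\fint_{B_r(y)}G(\cdot,y')\,dy'$. We define the \emph{exceptional set} as
\[
\Sigma(a):=\bigl\{y:\ G_r(\cdot,y)\text{ has no weak limit in }H^1_{loc}(\R^d\setminus\{y\})\text{ as }r\downarrow0\bigr\}.
\]
It is contained in every set outside which the conclusions of \cite[Theorem 1]{GO}, or of Theorem \ref{t1} below, hold.

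\section{Main results}

\begin{theorem}\label{t1}
Let $d>2$ and let $a$ be symmetric and satisfy \eqref{coercive}. Let $p_0$ be any of the following numbers that applies:
\[
p_0=\begin{cases}
2+\dfrac{\sqrt\lambda}{4(1-\lambda)}&\text{in general},\\[3mm]
\max\Bigl\{\dfrac2{1-\sqrt\lambda},\ \Bigl(\dfrac{1+\lambda}{1-\lambda}\Bigr)^2-6\Bigr\}&\text{if $a$ is strongly elliptic},\\[3mm]
+\infty&\text{if }\lambda>(1-\frac2d)^2.
\end{cases}
\]
For every $p\in(2,p_0)$ there are a Borel set $\Sigma_p$ and exponents $q_0>1$ and $\alpha<\frac d2$, the exponents depending only on $d,\lambda,p$, such that:
\begin{itemize}
\item[(a)] If $p<d$, then $\mathcal H^{d-p}(\Sigma_p)=0$, and hence $\Sigma_p$ has zero $p$-capacity. If $p\ge d$, then $\Sigma_p=\emptyset$.
\item[(b)] For $y\notin\Sigma_p$, the averages $G_r(\cdot,y)$ converge as $r\downarrow0$ to a limit $G^*(\cdot,y)$, strongly in $W^{1,q_0}(B_R(y))$ and in $Y^{1,2}(\{|x-y|>R\})$, for every $R>0$.
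\item[(c)] For $y\notin\Sigma_p$, the limit solves \eqref{green} and
\[
\int\min\{|x-y|^{2\alpha},1\}\,|\nabla_xG^*(x,y)|^2\,dx<\infty.
\]
\end{itemize}
\end{theorem}

To state the converse we need one more exponent. For an integer $k\ge2$ let $\delta_k\in(0,\frac k2)$ be the solution of
\begin{equation}\label{deltak}
\frac{\delta(k-\delta)}{\sqrt{k-1}\,(k-2\delta)}=\frac{1-\lambda}{2\sqrt\lambda}=\frac K{\sqrt{1-K^2}}.
\end{equation}
The left-hand side increases from $0$ to $\infty$ on this interval, and $\delta_2=1-\sqrt\lambda<1$. Let $n_\lambda\ge3$ be the least $k$ with $\delta_k>1$, and put
\[
\bar p(\lambda):=n_\lambda-1+\frac{1-\delta_{n_\lambda-1}}{\delta_{n_\lambda}-\delta_{n_\lambda-1}}\in[n_\lambda-1,n_\lambda).
\]

\begin{theorem}\label{t2}
Let $m=d>2$, $\lambda\in(0,1)$ and $s\ge0$.
\begin{itemize}
\item[(a)] If $s<d-\frac2{1-\sqrt\lambda}$, there is a symmetric $a$ satisfying \eqref{coercive} with $\dim_H\Sigma(a)>s$.
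\item[(b)] If $s<d-\bar p(\lambda)$, there is a symmetric, strongly elliptic $a$ satisfying \eqref{coercive} with $\dim_H\Sigma(a)>s$.
\end{itemize}
\end{theorem}

Let $D(d,\lambda)$ be the supremum of $\dim_H\Sigma(a)$ over all $m$ and all symmetric $a$ satisfying \eqref{coercive}, with $\dim_H\emptyset=0$. Let $D_{se}(d,\lambda)$ be the supremum over the strongly elliptic ones. The two theorems combine as follows.

\begin{corollary}\label{c1}
For all $d>2$ and $\lambda\in(0,1)$,
\begin{gather*}
\Bigl(d-2-\frac{4\sqrt\lambda}{1-\lambda}\Bigr)_+\le D(d,\lambda)\le\Bigl(d-2-\frac{\sqrt\lambda}{4(1-\lambda)}\Bigr)_+,\\
(d-K^{-2}-3)_+\le D_{se}(d,\lambda)\le(d-K^{-2}+6)_+.
\end{gather*}
As $\lambda\downarrow0$ we have $D_{se}(d,\lambda)=d-2-2\sqrt\lambda+O(\lambda)$, uniformly in $d$. Moreover, $\Sigma(a)$ is always empty if $\lambda>(1-\frac2d)^2$, whereas $D(d,\lambda)>0$ if $\lambda<(1-\frac2d)^2$.
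\end{corollary}

For instance, for strongly elliptic systems with $\lambda=0.9$ in large dimension, the optimal codimension lies between $355$ and $364$, while the Meyers exponent is below $39$. We have not been able to find the exact values of $D$ and $D_{se}$. In particular, we do not know whether $D_{se}(d,\lambda)=(d-\bar p(\lambda))_+$.

\section{Proofs}

We use Hardy's inequality in the following form. If $n\ge3$ and the components of $\zeta\in H^1(\R^n)$ restrict to spherical harmonics of degree $j$ on every sphere centred at $0$, then
\begin{equation}\label{hardy}
\int|\nabla\zeta|^2\ge\Bigl(j+\frac{n-2}2\Bigr)^2\int\frac{|\zeta|^2}{|x|^2}.
\end{equation}
In particular, the constant is at least $n^2/4$ for maps with vanishing spherical means.

\medskip

\noindent{\it Proof of Theorem \ref{t1}.} There are six steps. Step 1 reduces the theorem to an estimate for the oscillation of $a$-harmonic maps. Step 2 proves this estimate in the range covered by higher integrability. Step 3 introduces the weighted functional, which we apply to strongly elliptic fields in Step 4 and to coercive ones in Step 5. Step 6 treats $\lambda>(1-2/d)^2$.

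\bigskip

{\bf Step 1. Reduction to an oscillation estimate.} Let $q\ge2$ and $0<p_1\le q$. Suppose that every $u$ which is $a$-harmonic in a ball $B_{4R}(z)$ satisfies
\begin{equation}\label{osc}
\fint_{B_R(z)}\osc(u;y,r)^q\,dy\lesssim\Bigl(\frac rR\Bigr)^{p_1}\Bigl(R^{2-d}\int_{B_{4R}(z)}|\nabla u|^2\Bigr)^{q/2}\qquad\text{for }0<r\le R.
\end{equation}
We claim that (a)--(c) then hold for all $p\in(2,p_1)$. Lowering $p_1$ slightly, we may assume $p_1<q$, so that
\[
\gamma:=\frac d2-1+\frac{p_1}q\in\Bigl(\frac d2-1,\frac d2\Bigr).
\]
For $r\le R\le1$ put
\[
\Theta(y,r,R):=\Bigl(\int_{|x-y|>20R}\osc(\nabla_xG(x,\cdot);y,r)^2\,dx\Bigr)^{1/2}.
\]
Let $\Sigma_p$ be the Borel set where $\sum R^\gamma\Theta(y,r,R)=\infty$, the sum running over all dyadic $r\le R\le1$.

Let $s=(d-p)_+$, and let $\nu$ be a measure supported in a unit ball with $\nu(B_r(y))\le r^s$ for all $y,r$. For $y\in B_R(z)$ and $y'\in B_r(y)$,
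\[
\Theta(y,r,R)^2\lesssim\int_{|x-z|>16R}\osc(\nabla_xG(x,\cdot);y',2r)^2\,dx=:O(y')^2.
\]
Minkowski's inequality in $L^{q/2}$, estimate \eqref{osc} with radii $2r,2R$, and \eqref{far} with radius $8R$ give $\int_{B_{2R}(z)}O^q\lesssim R^{d-\gamma q}r^{p_1}$. Averaging over $y'$ and integrating in $y$, we obtain
\[
\int_{B_R(z)}\Theta(y,r,R)^q\,d\nu(y)\lesssim R^{d-\gamma q}r^{s-d+p_1}.
\]
We cover the support of $\nu$ by $\lesssim R^{-d}$ such balls and find $\|R^\gamma\Theta(\cdot,r,R)\|_{L^q(\nu)}\lesssim r^{(s-d+p_1)/q}$. The exponent is positive, so the right-hand side is summable over dyadic $r\le R\le1$. Hence $\nu(\Sigma_p)=0$. If $p<d$, Frostman's lemma \cite[Theorem 8.8]{Ma} gives $\mathcal H^{d-p}(\Sigma_p)=0$, and such sets have zero $p$-capacity \cite[Section 4.7]{EG}. If $p\ge d$, we may take for $\nu$ any Dirac mass. This proves (a).

Fix $y\notin\Sigma_p$ and a dyadic $R\le1$. For dyadic $r\le R$ and $r'\in[r/2,r]$, the norm of $\nabla_x(G_{r'}-G_r)(\cdot,y)$ in $L^2(\{|x-y|>20R\})$ is $\lesssim\Theta(y,r,R)$. Hence $G_r(\cdot,y)$ converges in $Y^{1,2}(\{|x-y|>20R\})$ as $r\downarrow0$. By \eqref{far}, the same norm of $\nabla_xG_R(\cdot,y)$ is $\lesssim R^{1-d/2}$. Therefore
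\begin{equation}\label{annuli}
\|\nabla_xG_r(\cdot,y)\|_{L^2(\{|x-y|>20R\})}\le C(y)R^{-\gamma}\qquad\text{for all }r\le R.
\end{equation}
This gives the integral bound in (c) for any $\alpha\in(\gamma,\frac d2)$.

Choose $q_0>1$ with $\tau:=\frac d{q_0}-\frac d2-\gamma>0$; then $q_0<\frac d{d-1}$. We use \eqref{near} on $B_{40r}(y)$, and \eqref{annuli} with H\"older's inequality on the dyadic annuli around it. The result is
\[
\|\nabla_xG_r(\cdot,y)\|_{L^{q_0}(B_{40R}(y))}\le C(y)R^\tau\qquad\text{for all }r\le R.
\]
Together with the convergence away from $y$ and Poincar\'e's inequality, this shows that $G_r(\cdot,y)$ is Cauchy in $W^{1,q_0}_{loc}$, which proves (b). Finally, $G_r(\cdot,y)$ solves \eqref{green} with right-hand side $|B_r|^{-1}1_{B_r(y)}$, and we may let $r\downarrow0$.

\medskip

It remains to establish \eqref{osc}. Our hypotheses are invariant under translations and dilations. We therefore assume from now on that $z=0$, $R=1$, $\int_{B_4}u=0$ and $\int_{B_4}|\nabla u|^2\le1$. Let $\chi$ be a cut-off function for $B_2$ in $B_3$ and let $U:=\chi u$. For $v\in H^1(\R^d)$, testing the equation with $\chi v$ gives
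\begin{equation}\label{loc}
\Bigl|\int\nabla v\cdot a\nabla U\Bigr|=\Bigl|\int\nabla v\cdot a(u\otimes\nabla\chi)-(v\otimes\nabla\chi)\cdot a\nabla u\Bigr|\lesssim\|v\|_{H^1(B_3\setminus B_2)}.
\end{equation}

\bigskip

{\bf Step 2. Higher integrability.} Let $P$ be the orthogonal projection of $L^2(\R^d;\R^{m\times d})$ onto gradients, and let $S=2P-\Id$. We first show that
\begin{equation}\label{beurling}
\|S\|_{L^q\to L^q}\le q-1\qquad\text{for }q>2.
\end{equation}
This is a case of the extension announced in \cite{A+}, and we claim no credit for it. The proof below is the planar proof of \cite{A+}, with a penalization replacing the step that relies on scalar comparison functions.

By density it suffices to show $\|\nabla v+B\|_{L^q}\le(q-1)\|\nabla v-B\|_{L^q}$ for smooth, compactly supported $v,B$ with $\nabla\cdot B=0$. We regard them as maps on a large torus. For $\Lambda>0$ put
\[
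\xi=\tfrac12|\nabla v+B|,\qquad\eta=\tfrac12|\nabla v-B|,\qquad\Phi(\Lambda)=\bigl((\Lambda-\xi)^2-\eta^2\bigr)1_{\{\Lambda<\xi+\eta\}}.
\]
Let $w$ minimize $\int|v-w|^2+\eps^{-1}(|\nabla w|-\Lambda)_+^2$ in $H^1$. Then $v-w=-\nabla\cdot F$, where $\eps F=\nabla w-\pi(\nabla w)$ and $\pi$ is the projection onto the closed ball of radius $\Lambda$. Since $\pi$ is the projection onto a convex set, the difference quotients satisfy
\[
\int D_h(v-w)\cdot D_hw=\int D_hF\cdot D_h\nabla w\ge\eps\int|D_hF|^2.
\]
Thus $F\in H^1$ and $\int\nabla(v-w)\cdot\nabla w\ge0$. As $B$ is divergence-free,
\begin{equation}\label{proj}
\int(\nabla v-\nabla w)\cdot(B-\nabla w)\le0.
\end{equation}
On $\{|\nabla w|\le\Lambda\}$ we have $F=0$. Almost everywhere on this set it follows that $v=w$, and then that $\nabla v=\nabla w$. There the integrand in \eqref{proj} vanishes, and $\Phi(\Lambda)\le0$ because $\Lambda\ge|\nabla v|\ge\xi-\eta$. On the complement the integrand equals
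\[
|\nabla w-\tfrac12(\nabla v+B)|^2-\eta^2\ge\Phi(|\nabla w|)\ge\Phi(\Lambda)-2(\xi+\eta)(|\nabla w|-\Lambda)_+.
\]
By minimality, $\int(|\nabla w|-\Lambda)_+^2\le\eps\int|v|^2$. Letting $\eps\downarrow0$ we obtain $\int\Phi(\Lambda)\le0$. Integration against $\Lambda^{q-3}d\Lambda$ yields $\int(\xi-(q-1)\eta)(\xi+\eta)^{q-1}\le0$. Now \eqref{beurling} follows from Burkholder's pointwise inequality \cite{Bu},
\[
\xi^q-(q-1)^q\eta^q\le q(1-\tfrac1q)^{q-1}\bigl(\xi-(q-1)\eta\bigr)(\xi+\eta)^{q-1}.
\]

\medskip

Next, let $v\in Y^{1,2}(\R^d)$ solve $\nabla\cdot(a\nabla v+g)=0$ with $g\in L^2\cap L^q$, $q>2$. With $L:=\log\frac{1+\sqrt\lambda}{1-\sqrt\lambda}$, we claim that $\|\nabla v\|_{L^q}\lesssim\|g\|_{L^q}$ if
\begin{equation}\label{meyers}
q<2+\frac{8L}{L+19},\qquad\text{or if $a$ is strongly elliptic and }q<\frac2{1-\sqrt\lambda}.
\end{equation}

In the second case we argue as in \cite{IS}. Put $\tilde a=a/\sqrt\lambda$, $\tilde g=g/\sqrt\lambda$ and $\mu=(\Id-\tilde a)(\Id+\tilde a)^{-1}$, which has operator norm at most $e^{-L}$. The field $F=(\Id+\tilde a)\nabla v+\tilde g$ solves $F-S\mu F=-S(\Id+\mu)\tilde g$. Since $(q-1)e^{-L}<1$, the Neumann series converges in $L^2\cap L^q$.

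In the first case we write the equation as $A\nabla v=-Pg$, where $A=Pa$ acts on complex gradient fields. On $PL^2$ it is self-adjoint with spectrum in $[\lambda,1]$. Let $T_j$ be the Chebyshev polynomials and $M=(1+\lambda-2A)/(1-\lambda)$. Then $\|T_j(M)\|\le1$ on $PL^2$. On $PL^{10}$, estimate \eqref{beurling} gives $\|M\|\le5(3+\lambda)/(1-\lambda)$, and the recurrence for $T_j$ gives $\|T_j(M)\|\le(2\|M\|+1)^j\le(40e^L)^j$. By the Riesz--Thorin theorem applied to $T_j(M)P$,
\[
\|T_j(M)\|_{PL^q\to PL^q}\le5(40e^L)^{\theta j},\qquad\theta=\tfrac54\bigl(1-\tfrac2q\bigr).
\]
Since $5\log40<19$, condition \eqref{meyers} implies $(40e^L)^\theta<e^L$. Hence, for large $j$, the operator $T_j(M)/\cosh(jL)$ has norm less than $1$ on both $PL^2$ and $PL^q$. It is of the form $\Id-AQ(A)$ with a polynomial $Q$, because $\frac{1+\lambda}{1-\lambda}=\cosh L$. A Neumann series again proves the claim.

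\medskip

To localize, apply the claim to $v=\phi u$ for a cut-off function $\phi$, with
\[
g=-a(u\otimes\nabla\phi)-\nabla\Delta^{-1}\bigl((a\nabla u)\nabla\phi\bigr).
\]
By Sobolev's inequality, this improves a local $W^{1,q_1}$-bound for $u$ to a local $W^{1,q_2}$-bound whenever $2\le q_1\le q_2\le q$ and $\frac1{q_2}\ge\frac1{q_1}-\frac1d$. After finitely many iterations, $\|\nabla u\|_{L^q(B_2)}\lesssim1$. Poincar\'e's inequality then gives \eqref{osc} with $p_1=q$, for every $q$ as in \eqref{meyers}.

Let $\varsigma=\sqrt\lambda/(1-\lambda)$, so that $\sinh L=2\varsigma$. The function $\varsigma\mapsto8L/(L+19)$ is concave, vanishes at $0$, and exceeds $1$ at $\varsigma=4$, where $L>2.75$. So it is at least $\varsigma/4$ for $\varsigma\le4$. Furthermore $2/(1-\sqrt\lambda)\ge2/K$, and $2/K\ge K^{-2}-6$ if $K^{-2}\le11$. For the first two values of $p_0$ it thus remains to prove \eqref{osc} with
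\begin{align}
p_1&=K^{-2}-6&&\text{if $a$ is strongly elliptic and }K^{-2}>11,\label{goal1}\\
p_1&=\frac1{1-\lambda}-\frac34&&\text{if }1-\lambda\le\frac14.\label{goal2}
\end{align}
Indeed, $\varsigma>4$ implies $1-\lambda<\frac14$, and then the exponent in \eqref{goal2} exceeds $2+\varsigma/4$.

\bigskip

{\bf Step 3. A weighted functional along the heat flow.} Let $\eps,c_1,c_2>0$ be constants depending only on $\lambda$, to be chosen in Steps 4 and 5. Set
\[
q=2+\frac2\eps,\qquad\vartheta=1-\frac2q=\frac1{1+\eps}.
\]
Let $\psi\ge0$ be supported in $B_1$ with $\int\psi^{1/\vartheta}=1$. All constants below are independent of $\psi$. For $0<t\le1$ define
\[
\varphi:=\bigl(1+e^{t\Delta}\psi^{1/\vartheta}\bigr)^\vartheta,\qquad\text{so that}\qquad\partial_t\varphi=\Delta\varphi+\eps\frac{|\nabla\varphi|^2}\varphi.
\]
We have $\varphi\ge1$, and $\varphi$ and its derivatives are bounded, locally uniformly in $t$. We write $\av f=\int\varphi f$. With $\ell^2:=(c_1+c_2)t$, consider
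\[
V(t):=\min_{\bar u\in H^1(\R^d)}\av{|U-\bar u|^2+\ell^2|\nabla\bar u|^2}.
\]
Let $\bar u$ be the minimizer and $\tilde u=U-\bar u$. Then
\begin{equation}\label{EL}
v:=\varphi\tilde u=-\ell^2\nabla\cdot(\varphi\nabla\bar u),
\end{equation}
and in particular $\bar u\in H^2(\R^d)$. We use the abbreviations
\begin{gather*}
X=|\nabla\tilde u|,\qquad Y=|\nabla\bar u|,\qquad Z=|\tilde u|/\ell,\qquad W=\ell|\nabla^2\bar u|,\\
H=Y^2+Z^2,\qquad\partial=\ell\nabla,\qquad\sigma=\partial\log\varphi.
\end{gather*}
Thus $V=\ell^2\av H$. We record four relations. First, testing \eqref{EL} with $\tilde u$ gives
\begin{equation}\label{poinc}
\av{Z^2}\le\av{XY}.
\end{equation}
Second, $V$ is the minimum of a coercive quadratic functional depending smoothly on $t$, so we may differentiate it at fixed $\bar u$. After an integration by parts,
\begin{equation}\label{dV}
V'=(c_1+c_2)\av{Y^2}+\eps\av{|\sigma|^2H}-\av{\sigma\cdot\partial H}.
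\end{equation}
Third, \eqref{EL} gives $\int\nabla v\cdot\nabla\bar u=-\int v\cdot\Delta\bar u=\ell^2\int\nabla(\varphi\nabla\bar u)\cdot\nabla^2\bar u$. Adding $\int\nabla(\varphi\tilde u)\cdot\nabla\tilde u$, we get
\begin{equation}\label{J}
J:=\int\nabla v\cdot\nabla U=\av{X^2+W^2+\tfrac12\sigma\cdot\partial H}.
\end{equation}
Fourth, $\varphi+|\nabla\varphi|\lesssim1$ outside $B_2$, uniformly in $t$. Hence \eqref{loc} implies, for every $\tau>0$,
\begin{equation}\label{err}
\mathcal E:=\Bigl|\int\nabla v\cdot a\nabla U\Bigr|\le C\bigl(\av{X^2}+V\bigr)^{1/2}\le\tau\av{X^2}+C_\tau(1+V).
\end{equation}

We claim that the inequality
\begin{equation}\label{key}
\av{\sigma\cdot\partial H}\le\eps\av{|\sigma|^2H}+c_2\av{Y^2}-c_1\av{Z^2}+C(1+V)\qquad(0<t\le1)
\end{equation}
implies \eqref{osc} with
\begin{equation}\label{p1}
p_1=\beta q,\qquad\beta:=\frac{c_1}{c_1+c_2}.
\end{equation}
Indeed, \eqref{dV} and \eqref{key} give $V'\ge\beta V/t-C(1+V)$, that is, $(e^{Ct}t^{-\beta}V)'\ge-Ce^{Ct}t^{-\beta}$. Since $\beta<1$ and $V(1)\lesssim1$, we find $V(t)\lesssim t^\beta$. Let $r=\sqrt t$. Poincar\'e's inequality for $\bar u$ gives $\osc(u;y,r)^2\lesssim\fint_{B_r(y)}\ell^2H$ for $y\in B_1$. By Jensen's inequality,
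\[
\fint_{B_r(x)}\psi\le\Bigl(\fint_{B_r(x)}\psi^{1/\vartheta}\Bigr)^\vartheta\lesssim\varphi(x).
\]
Therefore $\int\psi(y)\osc(u;y,r)^2\,dy\lesssim V(r^2)\lesssim r^{2\beta}$. The exponent dual to $1/\vartheta$ is $q/2$, so taking the supremum over $\psi$ proves the claim.

\bigskip

{\bf Step 4. Strongly elliptic fields.} Here $\Id-\frac2{1+\lambda}a$ has operator norm at most $K$. With $D:=|\nabla v|/\varphi=|\nabla\tilde u+\ell^{-1}\tilde u\otimes\sigma|$, this gives
\begin{equation}\label{JK}
J\le K\av{(X+Y)D}+2\mathcal E.
\end{equation}
Note that $D^2=X^2+\sigma\cdot\partial(Z^2)+|\sigma|^2Z^2$. Let $k>0$ and put $e=k(D-|\sigma|Z)$, so that $|e|\le kX$. Expanding the squares, one finds
\begin{multline*}
(X-Y+e)^2+(k|\sigma|Z-X+2e)^2+(Z-k|\sigma|Y)^2\\
=2X^2+H-2XY+k^2|\sigma|^2H+2k^2(D^2-|\sigma|^2Z^2)+3e^2-2k(X+Y)D.
\end{multline*}
Hence, pointwise,
\begin{equation}\label{sos}
2k(X+Y)D\le(2+5k^2)X^2+H-2XY+k^2\bigl(|\sigma|^2H+2\sigma\cdot\partial(Z^2)\bigr).
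\end{equation}
Let $N>2$, take $k=1/(NK)$, and multiply \eqref{sos} by $NK^2$. Since $|\partial(Y^2)|\le2YW$, we have
\[
\frac2N\sigma\cdot\partial(Z^2)\le\frac2N\sigma\cdot\partial H+\frac4N|\sigma|YW\le\frac2N\sigma\cdot\partial H+2W^2+\frac2{N^2}|\sigma|^2H.
\]
By \eqref{poinc} we also have $\av{H-2XY}\le\av{Y^2-Z^2}$. We insert these bounds and \eqref{J} into twice \eqref{JK}. The terms with $W$ cancel, and we are left with
\begin{equation}\label{se}
\Bigl(2-2NK^2-\frac5N\Bigr)\av{X^2}+\Bigl(1-\frac2N\Bigr)\av{\sigma\cdot\partial H}\le\frac{N+2}{N^2}\av{|\sigma|^2H}+NK^2\av{Y^2-Z^2}+4\mathcal E.
\end{equation}
If the first coefficient is positive, we absorb $\mathcal E$ by \eqref{err}. This gives \eqref{key} with $c_1=c_2=\frac{N^2K^2}{N-2}$ and $\eps=\frac{N+2}{N(N-2)}$. By \eqref{p1}, estimate \eqref{osc} then holds with
\[
p_1=1+\frac1\eps=N-3+\frac8{N+2}.
\]
If $K^{-2}>11$, there is $N>7$ for which this equals $K^{-2}-6$. For this $N$,
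\[
K^{-2}-\frac{2N^2}{2N-5}=\frac12+\frac8{N+2}-\frac{25}{4N-10}=\frac{(N-7)(N+10)}{(N+2)(2N-5)}>0,
\]
which says precisely that the first coefficient in \eqref{se} is positive. This proves \eqref{goal1}.

\bigskip

{\bf Step 5. Coercive fields.} Put $b=\Id-a$ and $|\xi|_b^2=\xi\cdot b\xi$. By \eqref{coercive} we have $0\le b\le2$ pointwise, and $\int|\nabla\zeta|_b^2\le(1-\lambda)\int|\nabla\zeta|^2$ for $\zeta\in H^1$. Let $\eta=\sqrt\varphi$ and $\zeta=\eta\tilde u$. As in the IMS localization formula, the symmetry of $b$ gives
\[
\nabla v\cdot b\nabla U=|\nabla\zeta+\tfrac12\eta\nabla\bar u|_b^2-|\tilde u\otimes\nabla\eta-\tfrac12\eta\nabla\bar u|_b^2\le\tfrac32|\nabla\zeta|_b^2+\tfrac32\varphi Y^2.
\]
Moreover, by \eqref{J},
\[
\int|\nabla\zeta|^2\le\int|\nabla(\eta\tilde u)|^2+\ell^2|\nabla(\eta\nabla\bar u)|^2=J+\tfrac14\av{|\sigma|^2H}.
\]
Let $\theta:=\frac32(1-\lambda)$, which is at most $\frac38$ in the setting of \eqref{goal2}. We obtain
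\[
(1-\theta)J\le\tfrac\theta4\av{|\sigma|^2H}+\tfrac32\av{Y^2}+\mathcal E.
\]
With $\eps=\frac\theta{2(1-\theta)}$ it follows from \eqref{J} that
\[
2\av{X^2}+\av{\sigma\cdot\partial H}\le\eps\av{|\sigma|^2H}+\tfrac{24}5\av{Y^2}+4\mathcal E.
\]
We use $\frac18\av{X^2}$ to absorb $\mathcal E$. By \eqref{poinc}, the rest satisfies $\frac{15}8\av{X^2}\ge6\av{Z^2}-\frac{24}5\av{Y^2}$. Thus \eqref{key} holds with $c_1=6$ and $c_2=10$. By \eqref{p1}, $p_1=\frac38(\frac4\theta-2)=\frac1{1-\lambda}-\frac34$, which proves \eqref{goal2}.

\bigskip

{\bf Step 6. Existence at every pole.} We use a variant of Koshelev's weighted estimate \cite{Ko} which needs only \eqref{coercive}. Let $\lambda>(1-\frac2d)^2$ and choose $\gamma$ with $d-2<2\gamma<d\sqrt\lambda$. Fix $y\in B_1$ and $r\le1$, and put $\eta(x)=\max\{|x-y|,r\}^{-\gamma}$. Let $U_0$ be the spherical mean of $U$ about $y$. Let $\zeta_0,v_0$ be the compactly supported maps, radial about $y$, with $\nabla\zeta_0=\eta\nabla U_0$ and $\nabla v_0=\eta^2\nabla U_0$. Define
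\[
\zeta=\eta(U-U_0)+\zeta_0,\qquad v=\eta^2(U-U_0)+v_0,\qquad F=(U-U_0)\otimes\nabla\eta.
\]
Then $\eta\nabla U=\nabla\zeta-F$ and $\nabla v=\eta(\nabla\zeta+F)$, so that
\[
\nabla v\cdot a\nabla U=\nabla\zeta\cdot a\nabla\zeta-F\cdot aF.
\]
The spherical mean of $\zeta$ is $\zeta_0$, and $|F|\le\gamma|\zeta-\zeta_0|/|x-y|$. Hence \eqref{hardy} gives $\int|F|^2\le\frac{4\gamma^2}{d^2}\int|\nabla\zeta|^2$. Outside $B_2$ we have $|x-y|\ge1$, so the right-hand side of \eqref{loc} is $\lesssim1$, uniformly in $y$ and $r$. Therefore $(\lambda-\frac{4\gamma^2}{d^2})\int|\nabla\zeta|^2\lesssim1$.

On $B_r(y)$ we have $\nabla\zeta=r^{-\gamma}\nabla u$. It follows that $\osc(u;y,r)\lesssim r^\beta$ with $\beta=\gamma+1-\frac d2\in(0,1)$. So \eqref{osc} holds with $p_1=\beta q$ for every $q\ge2$. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{t2}.} In Step 1 we show how a single inclusion that amplifies gradients produces a Cantor set of exceptional poles. Step 2 contains a sharp inequality for the tangential divergence. Steps 3 and 4 construct the inclusions for (a) and (b). We work with maps $\R^n\to\R^n$, where $3\le n\le d$. We write $I$ for the identity matrix, $\hat x=x/|x|$ and $\Pi=I-\hat x\otimes\hat x$.

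\bigskip

{\bf Step 1. From cells to Cantor sets.} Fix $\Lambda\in[1,1/\lambda]$, and let $F,F'\in\R^{n\times n}$. A \emph{cell} from $F$ to $F'$ of type $(N,\rho,\kappa)$ consists of a symmetric field $a$ on $\R^n$, a Lipschitz $a$-harmonic map $u$, and $N$ disjoint closed balls of radius $\rho$ in $B_1$, called cores, such that:
\begin{itemize}
\item $a=\Id$ and $u=Fx$ outside $B_1$, while $a=\Id$ and $\nabla u=\kappa F'$ in the cores;
\item $a$ has operator norm at most $\Lambda$, and $\int_\Omega\nabla\zeta\cdot a\nabla\zeta\ge\lambda\Lambda\int_\Omega|\nabla\zeta|^2$ for all $\zeta\in C^\infty(\R^n;\R^n)$, where $\Omega$ is $B_1$ with the cores removed.
\end{itemize}
The cell is \emph{strong} if $a\ge\lambda\Lambda$ pointwise.

A cell from $F$ to $F'$ can be composed with a cell $(a',u')$ from $F'$ to $F''$. In each core, with centre $c$, we replace $a$ by $a'(\frac{x-c}\rho)$ and $u$ by $u(c)+\kappa\rho\,u'(\frac{x-c}\rho)$. This changes the flux $a\nabla u$ by a divergence-free field supported in the core. The result is a cell from $F$ to $F''$ whose type is the componentwise product of the two types. It is strong if both cells are.

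We claim that a cell from $I$ to $I$ with $\kappa\rho>1$ yields a symmetric field on $\R^d$, with $m=d$, which satisfies \eqref{coercive} and
\begin{equation}\label{cantor}
\dim_H\Sigma\ge d-n+\frac{\log N}{\log\kappa}.
\end{equation}
The field is strongly elliptic if the cell is strong.

Composing the cell with itself does not change $\log N/\log\kappa$, so we may assume that $\kappa\rho\ge4$ is as large as we wish. In each core choose a point $c'$ at distance $\rho/2$ from the centre with $|u(c')|\ge\kappa\rho/2$. Replace the core by the closed ball of radius $1/\kappa$ about $c'$. Let $(a_j,u_j)$ be the $j$-fold composition of the new cell. Its cores decrease to a self-similar null set $\mathcal C$ of dimension $\log N/\log\kappa$.

Outside $\mathcal C$, the sequence $(a_j,u_j)$ is eventually constant; call its limit $(a_\infty,u_\infty)$. The fields $a_j/\Lambda$, and hence $a_\infty/\Lambda$, satisfy \eqref{coercive}. Since $u_j-x\in H^1_0(B_1)$, the energy estimate gives $\|u_j\|_{H^1(B_2)}\le C(n,\lambda)$. Thus $u_\infty$ is $a_\infty$-harmonic and obeys the same bound, which is independent of $\kappa\rho$.

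Let $y\in\mathcal C$ and let $c_j$ be the centre of the core of generation $j$ containing $y$. The ball of radius $2/\kappa$ about $c'$ lies in the original core. Hence, by construction,
\begin{gather*}
u_\infty(c_j+\kappa^{-j}x)=u_j(c_j)+u_\infty(x)\quad\text{for a.e. }x\in B_2,\\
|u_{j+1}(c_{j+1})-u_j(c_j)|\ge\kappa\rho/2.
\end{gather*}
The first identity shows that the mean of $|u_\infty-u_j(c_j)|$ over $B_{\kappa^{-j}}(y)$ is at most $C(n,\lambda)$.

Now extend $a_\infty$ and $u_\infty$ to $\R^d=\R^n\times\R^{d-n}$, independently of the new variables. We let $a_\infty$ act as the identity on the new matrix entries, and we set the new components of $u_\infty$ to zero. For $y\in\mathcal C\times\R^{d-n}$, the mean of $u_\infty$ over the $d$-dimensional ball $B_{\kappa^{-j}}(y)$ is within $C(d,\lambda)$ of $u_j(c_j)$. If $\kappa\rho$ is large, these means do not converge.

Finally, apply \eqref{repr} to $\chi u_\infty$, where $\chi$ is a cut-off function equal to $1$ near $y$. The data $f,g$ vanish near $y$, and for small $r$
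\[
\fint_{B_r(y)}u_\infty=\int\bigl(fG_r(\cdot,y)-g\cdot\nabla_xG_r(\cdot,y)\bigr).
\]
Hence $y\in\Sigma(a_\infty/\Lambda)$, which proves \eqref{cantor}.

\bigskip

{\bf Step 2. The tangential divergence.} We claim that for $\zeta\in H^1(\R^n;\R^n)$
\begin{equation}\label{tdiv}
\int(\Pi\cdot\nabla\zeta)^2\le\frac{4(n-1)^2}{n^2}\int|\nabla\zeta|^2.
\end{equation}
Let $Y$ run through an orthonormal basis of spherical harmonics, and let $l$ be the degree of $Y$. The vector fields
\[
Y^-=\nabla_SY+lY\hat x,\qquad Y^+=\nabla_SY-(l+n-2)Y\hat x
\]
form an orthogonal family on the unit sphere. Their squared norms are $l(2l+n-2)$ and $(l+n-2)(2l+n-2)$, and their components are spherical harmonics of degrees $l-1$ and $l+1$. Integration by parts on the sphere gives
\begin{align*}
r\int_{S^{n-1}}(\Pi\cdot\nabla\zeta)(r\hat x)\,Y&=-\int_{S^{n-1}}\zeta(r\hat x)\cdot\bigl(\nabla_SY-(n-1)Y\hat x\bigr)\\
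&=-\int_{S^{n-1}}\zeta(r\hat x)\cdot\frac{(l-1)Y^-+(l+n-1)Y^+}{2l+n-2}.
\end{align*}
Let $\zeta^\pm(r)$ be the coefficients of $\zeta(r\,\cdot)$ along the normalized $Y^\pm$, with $\zeta^-=0$ if $l=0$. By Cauchy--Schwarz, the square of the last expression is at most $(l-1)^2|\zeta^-|^2+(l+n-1)^2|\zeta^+|^2$. We integrate against $r^{n-3}dr$, apply \eqref{hardy} to each mode, and sum over $Y$. This yields \eqref{tdiv}, because
\[
\frac{l-1}{l-2+n/2}\le1\quad(l\ge1),\qquad1\le\frac{l+n-1}{l+n/2}\le\frac{2(n-1)}n\quad(l\ge0).
\]

\bigskip

{\bf Step 3. Coercive cells.} We start with a profile that is also used in Step 4. On $\R^k$, $k\ge2$, let $t=\log(1/|x|)$. Given $\delta>0$, $L\ge1$ and $T>6L$, choose a smooth $\omega:\R\to[0,\delta]$ with support in $[L,T-L]$, equal to $\delta$ on $[3L,T-3L]$, and with $|\omega'|\le\delta/L$. Put
\begin{equation}\label{profile}
g(t)=\exp\int_{-\infty}^t\omega,\qquad u=g(t)x,\qquad\text{so that}\quad\nabla u=g\,(I-\omega\,\hat x\otimes\hat x).
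\end{equation}
Then $u=x$ outside $B_1$, and $u=\kappa x$ for $|x|\le e^{-T}$, where $\log\kappa=\delta T+O(L)$. For any smooth $h=h(t)$ that is constant for large $t$, a direct computation shows that
\[
B[h]:=hI-\frac{h'}{k-1}\Pi
\]
is divergence-free.

To prove (a), choose $p$ with $\frac2{1-\sqrt\lambda}<p<d-s$. Let $k=n=\lfloor p\rfloor+1\le d$ and $\delta=n/p\in(1,\frac32)$. Define
\[
a\xi=\xi-\frac\theta{n-1}(\Pi\cdot\xi)\Pi,\qquad\theta=\frac{\omega(n-\omega)-\omega'}{n-1}.
\]
Then
\[
a\nabla u=g\bigl((1-\omega)\hat x\otimes\hat x+(1-\theta)\Pi\bigr)=B[g(1-\omega)],
\]
so $u$ is $a$-harmonic. Since $\delta<n/2$, we have for $L\ge2$
\[
-\frac1L\le\theta\le\frac{\delta(n-\delta)}{n-1}+\frac1L\le2.
\]
Hence $a$ has operator norm at most $\Lambda:=1+1/L$.

We check coercivity on $\Omega=\{0<t<T\}$. Let $\chi(t)$ be the piecewise affine cut-off function for $[L,T-L]$ in $[0,T]$, and let $\zeta_0$ be the spherical mean of $\zeta$. The map $\hat\zeta=\chi(\zeta-\zeta_0)$ satisfies $\Pi\cdot\nabla\hat\zeta=\chi\,\Pi\cdot\nabla\zeta$. By Poincar\'e's inequality on spheres, $\|\nabla\hat\zeta\|_{L^2}\le(1+\frac1L)\|\nabla\zeta\|_{L^2(\Omega)}$. Applying \eqref{tdiv} to $\hat\zeta$, we get
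\begin{align*}
\int_\Omega\nabla\zeta\cdot a\nabla\zeta&\ge\Bigl(1-\frac{4\delta(n-\delta)}{n^2}-\frac CL\Bigr)\int_\Omega|\nabla\zeta|^2=\Bigl(\bigl(1-\tfrac2p\bigr)^2-\frac CL\Bigr)\int_\Omega|\nabla\zeta|^2.
\end{align*}
Since $(1-2/p)^2>\lambda$, we can fix $L$, independently of $T$, so that the last factor is at least $\lambda\Lambda$. We have found a cell from $I$ to $I$ of type $(1,e^{-T},\kappa)$.

For every small $\rho_0$, the pair $a=\Id$, $u=x$ is a cell of type $(N,\rho_0,1)$ with $N\sim\rho_0^{-n}$. Compose the two cells, with $\rho_0=2e^T/\kappa$. The condition of Step 1 holds, and
\[
\frac{\log N}{\log\kappa}\to\frac{n(\delta-1)}\delta=n-p\qquad\text{as }T\to\infty.
\]
By \eqref{cantor}, this proves (a).

\bigskip

{\bf Step 4. Strongly elliptic cells.} Let $\Lambda=1+K$, so that $\lambda\Lambda=1-K$. Let $n=n_\lambda$, which is at most $d$ since $\bar p(\lambda)<d$. To construct a strong cell it suffices to find $u$ and a divergence-free $B$ such that
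\begin{equation}\label{cone}
|\nabla u-B|\le K|\nabla u|,
\end{equation}
with $B=\nabla u$ outside $B_1$ and in the cores. Indeed, let $f=\nabla u-B$. Where $f=0$ put $a=\Id$. Elsewhere put $a=\Id-\frac{|f|}{|\nabla u|}\mathcal R$, where $\mathcal R$ is the reflection (or the identity) sending $\nabla u/|\nabla u|$ to $f/|f|$. Then $a$ is symmetric, $1-K\le a\le1+K$, and $a\nabla u=B$. We need three kinds of cells.

\smallskip

\emph{Balls.} Consider \eqref{profile} in $\R^k$ with $\delta<\delta_k$. The matrices
\[
E_\omega=I-\omega\,\hat x\otimes\hat x,\qquad B_\omega=I-\frac\omega{k-1}\Pi
\]
have scalar product $k-2\omega$ and span a parallelogram of area $\omega(k-\omega)/\sqrt{k-1}$. By \eqref{deltak}, the sine of their angle is at most some $K'<K$ for all $\omega\in[0,\delta]$. Let $c(\omega)=E_\omega\cdot B_\omega/|B_\omega|^2$, so that $c(0)=1$, and take
\[
B=B[c(\omega)g]=g\bigl(c(\omega)B_\omega+O(1/L)\bigr).
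\]
For $L$ large, independently of $T$, inequality \eqref{cone} holds with a constant $K''<K$. For $k=n$ this is a strong cell from $I$ to $I$. Its type is $(1,e^{-T},e^{\delta T})$, up to factors bounded above and below independently of $T$.

\smallskip

\emph{Cylinders.} Let $k=n-1$, $x=(x',x_n)$ and $I'=\operatorname{diag}(1,\dots,1,0)$. Perform the same construction in the variable $x'$, with $\omega(t)$ replaced by $\phi(\tau x_n)\omega(t)$. Here $\phi$ is a cut-off function for $[-1,1]$ in $[-2,2]$, and $\tau>0$. Complete $u$ and $B$ by zeros. The field $B$ is still divergence-free, since its last column vanishes. Moreover,
\[
|\partial_nu|\le C\tau\,t_+e^{-t}g\le C\tau|\nabla u|.
\]
So \eqref{cone} holds for a small $\tau$ independent of $T$. Outside $\{|x'|<1,\,|x_n|<2/\tau\}$ we have $u=I'x$ and $B=I'$. On $\{|x'|\le e^{-T},\,|x_n|\le1/\tau\}$ we have $\nabla u=B=\kappa I'$, and we fill this set with a row of cores. After a fixed dilation we obtain a strong cell from $I'$ to $I'$ of type $(e^T,e^{-T},e^{\delta T})$, again up to bounded factors.

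\smallskip

\emph{Transitions.} Fix a smooth $h$ with $h=0$ for $t\le0$ and $h=1$ for $t\ge1$. In $\R^n$, the pair
\[
u=Fx+h(t)(F'-F)x,\qquad B=F+(F'-F)B[h]
\]
satisfies \eqref{cone} if $|F'-F|/|F|$ is small enough. The segment from $I$ to $I'$ avoids $0$. Finitely many compositions therefore give fixed strong cells from $I$ to $I'$ and from $I'$ to $I$.

\smallskip

Now take $\delta'<\delta_{n-1}$, $\delta''<\delta_n$ and $\theta\in(0,1)$ with $\bar\delta:=(1-\theta)\delta'+\theta\delta''>1$. Compose the transition to $I'$, the cylinder with parameters $\delta',(1-\theta)T$, the transition back to $I$, and the ball with parameters $\delta'',\theta T$. Up to bounded factors, the resulting cell has type $(e^{(1-\theta)T},e^{-T},e^{\bar\delta T})$. Step 1 applies for large $T$, and the right-hand side of \eqref{cantor} tends to $d-n+(1-\theta)/\bar\delta$. As $\delta'\uparrow\delta_{n-1}$, $\delta''\uparrow\delta_n$ and $\bar\delta\downarrow1$, this number tends to $d-\bar p(\lambda)$. This proves (b). \qed

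\bigskip

\noindent{\it Proof of Corollary \ref{c1}.} Since $\Sigma(a)\subseteq\Sigma_p$, Theorem \ref{t1} gives the upper bounds and the emptiness of $\Sigma(a)$. The lower bounds for $D$ follow from Theorem \ref{t2}(a), because $\frac2{1-\sqrt\lambda}\le2+\frac{4\sqrt\lambda}{1-\lambda}$, and because $\frac2{1-\sqrt\lambda}<d$ exactly when $\lambda<(1-\frac2d)^2$.

By \eqref{deltak}, the inequality $\delta_k\le1$ implies $K^{-2}-1\ge\frac{(k-2)^2}{k-1}>k-3$. This shows that $n_\lambda$ is finite and, with $k=n_\lambda-1$, that $\bar p(\lambda)<n_\lambda<K^{-2}+3$. Theorem \ref{t2}(b) now gives the lower bound for $D_{se}$.

Finally, $\delta_2=1-\sqrt\lambda$, and $\delta_3=\frac32+O(\sqrt\lambda)$ as $\lambda\downarrow0$. Hence $n_\lambda=3$ for small $\lambda$, and $\bar p(\lambda)=2+2\sqrt\lambda+O(\lambda)$. The exponent $2/(1-\sqrt\lambda)$ of Theorem \ref{t1} has the same expansion. \qed

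\begin{thebibliography}{99}

\bibitem{A+} A.~Agazzi, K.~Astala, R.~Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311 (2026).

\bibitem{As} K.~Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem{BE} T.~B\"ohnlein and M.~Egert, \emph{Explicit improvements for $L^p$-estimates related to elliptic systems}, Bull. London Math. Soc., doi:10.1112/blms.12973; arXiv:2302.09039.

\bibitem{Bu} D.~L.~Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{CGO} J.~Conlon, A.~Giunti and F.~Otto, \emph{Green's function for elliptic systems: existence and Delmotte--Deuschel bounds}, Calc. Var. Partial Differential Equations \textbf{56} (2017), no.~6; arXiv:1602.05625.

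\bibitem{DG} E.~De~Giorgi, \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 135--137.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{GO} A.~Giunti and F.~Otto, \emph{On the existence of the Green function for elliptic systems in divergence form}, arXiv:1911.02110 (2019).

\bibitem{IS} T.~Iwaniec and C.~Sbordone, \emph{Quasiharmonic fields}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 519--572.

\bibitem{Ka} E.~A.~Kalita, \emph{Partial regularity of traces of solutions of higher-order nonlinear elliptic systems}, Ukrainian Math. J.

\bibitem{Ko} A.~Koshelev, \emph{Regularity problem for quasilinear elliptic and parabolic systems}, Lecture Notes in Math. 1614, Springer, 1995.

\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

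\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\end{thebibliography}
\end{document}
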